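\documentclass[notitlepage,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact limits on the violation fraction and optimal protocols for harmonically trapped systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small system can produce negative entropy in a sizeable fraction $f$ of its realizations. For linear Langevin systems with a Gaussian initial state, including a particle in a harmonic trap under any protocol, we determine exactly which pairs of $f$ and mean entropy production $\Sigma$ can occur. The allowed region is bounded by two chi-square curves, which belong to a sudden stiffening and a sudden softening of the trap. Its upper edge decreases with $\Sigma$ from $68.27\%$ and crosses $1/2$ at $\Sigma\approx0.85\,k_B$. The same argument gives the best possible form of Jarzynski's tail bound for these systems. For a fixed short observation time $\tau$, we show that the largest violation fraction obtainable by varying the stiffness is $\frac12+\frac1\pi\sqrt{\tau/6}\,\ln(1/\tau)+O(\sqrt\tau)$. It is reached by a protocol that starts with a $t^{-1/3}$ spike instead of a jump.
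\end{abstract}

\maketitle

\section{Introduction}

The Second Law forbids a decrease of the total entropy, but for a colloidal particle or a macromolecule it does so only on average. Work, heat and entropy change from one run of an experiment to the next, and in some runs the entropy goes down. The fluctuation theorems constrain these runs. In units with $k_B=T=1$, the total entropy change obeys \cite{sei05}
\begin{align}
\av{e^{-\Delta s_{tot}}}=1 .
\end{align}
It is related to the work $W$ and the equilibrium free energy change $\Delta F$ by \cite{esp11,ljk}
\begin{align}
\Delta s_{tot}=W-\Delta F-\Delta i,\qquad i(x,t)=\ln\frac{p(x,t)}{p^{eq}(x,t)} .
\end{align}
For a system that starts in equilibrium, $W-\Delta F$ obeys the same fluctuation theorem \cite{jar97}. Let $S$ denote either quantity. Two natural measures of performance are the mean and the violation fraction,
\begin{align}
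\Sigma=\av{S},\qquad f=\Prob(S<0).
\end{align}

Protocols that minimize the mean are well understood \cite{sch07,aur12}, but their effect on $f$ is not. Lahiri, Jayannavar and Kundu \cite{ljk} minimized $\av{\Delta s_{tot}}$ for a harmonic trap of variable stiffness. Their optimal protocol freezes the distribution and produces no entropy. They then observed numerically that the more dissipative protocol of Schmiedl and Seifert \cite{sch07} can have $f>1/2$, and left open how the two measures should be weighed against each other.

The general bounds do not settle this. The fluctuation theorem gives \cite{jar08}
\begin{align}
\Prob(S<-\zeta)\le e^{-\zeta},
\label{jar}
\end{align}
which says nothing at $\zeta=0$. Protocols that saturate it, and finite-time corrections to them, are known for discrete systems \cite{cav16,mil23}, and $f=95\%$ has been measured in a double well \cite{bar24}. Salazar \cite{sal21}, following Merhav and Kafri \cite{mer10}, found the exact range of $f$ at given $\Sigma$ under the symmetry $P(S)=e^{S}P(-S)$. That symmetry forces $f\le1/2$ and fails for a general driven trap. For harmonic traps, Liao, Jun and Lai \cite{lia25} computed $f$ for an abrupt change of stiffness and showed that violations can be the majority. Hertz \emph{et al.} \cite{her26} recently measured $f$ for linear and minimum-work protocols, finding values up to about $60\%$ and a weak dependence on the shape of the protocol. These harmonic results concern particular protocols.

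Our aim is to optimize over all of them. Write
\begin{align}
C_d(\rho)=\Prob(\chi^2_d<d\rho),\qquad
\rho(\theta)=\frac{\ln(1+\theta)}{\theta},\qquad
\Sigma(\theta)=\frac d2\,[\theta-\ln(1+\theta)],
\label{defs}
\end{align}
so that $C_1(\rho)=\operatorname{erf}\sqrt{\rho/2}$. For $\Sigma>0$, let $\theta_+>0$ and $\theta_-\in(-1,0)$ be the two roots of $\Sigma(\theta)=\Sigma$. Our main result is
\begin{align}
\boxed{\;f_-(\Sigma)\equiv1-C_d\big(\rho(\theta_-)\big)\;\le\; f\;\le\; C_d\big(\rho(\theta_+)\big)\equiv f_+(\Sigma).\;}
\label{main}
\end{align}
With $d=1$ it holds for every linear Langevin system with a Gaussian initial state, whatever the protocol, the duration or the number of coordinates. For an isotropic trap and initial state in $d$ dimensions it also holds with that value of $d$. Every point of the region is attained by the dissipated work, and every interior point by $\Delta s_{tot}$. For $d=1$ the two edges are the quench formulas of Ref.~\cite{lia25}. What is new is that no protocol lies outside them.

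We then return to the finite-time problem of Ref.~\cite{ljk} and maximize $f$ over all stiffness protocols of given duration, obtaining the optimum at short and at long times. Finally, we find the sharp form of \eqref{jar} for linear systems.

The main tool is an inequality for Gaussian quadratic forms. Its closest relative is the work of Sz\'ekely and Bakirov \cite{sze03} on extremal probabilities of positive, centred forms with given mean. Our forms are indefinite and noncentral, and are constrained by an exponential average, so we argue differently. We compare paths of steepest descent, which Rice \cite{ric80} used to evaluate such distributions numerically.

\section{Entropy production as a Gaussian quadratic form}

Consider an overdamped particle in $d$ dimensions with unit friction coefficient,
\begin{align}
dx=-\lambda(t)\,[x-c(t)]\,dt+\sqrt2\,d\eta ,
\label{lang}
\end{align}
where $\eta$ is a Wiener process. The stiffness $\lambda$ and the centre $c$ are bounded and piecewise continuous on $[0,\tau]$, and $\lambda$ may be negative at intermediate times. The initial density is an isotropic Gaussian. The heat given to the bath is the Stratonovich integral $Q=-\int\lambda\,(x-c)\circ dx$. For any normalized isotropic Gaussian density $g$, define
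\begin{align}
S=Q+\ln p(x_0,0)-\ln g(x_\tau).
\label{S}
\end{align}
The choice $g=p(\cdot,\tau)$ gives $\Delta s_{tot}$. The choice $g=p^{eq}(\cdot,\tau)$ gives $W-\Delta F+i(x_0,0)$, which is the dissipated work if the system starts in equilibrium. For every $g$ one has \cite{sei05}
\begin{align}
\av{e^{-S}}=1 .
\label{ift}
\end{align}

The trajectory is a Gaussian process, and $S$ is a mean-square limit of quadratic polynomials in it. Any such limit can be diagonalized into a constant plus independent terms, each quadratic in one standard normal variable, with square-summable coefficients (Ref.~\cite{jan97}, Chap.~6; see Ref.~\cite{chv20} for the work in a trap). By isotropy, the $d$ Cartesian components have the same quadratic part. Hence $S$ has the form
\begin{align}
q=m+\sum_j\Big[\frac{\theta_j}{2}\big(|z_j|^2-d\big)+b_j\cdot z_j\Big],\qquad
\sum_j\big(\theta_j^2+|b_j|^2\big)<\infty ,
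\label{form}
\end{align}
where $m=\av q$ and the $z_j$ are independent standard normal vectors in $\mathbb R^d$. The $\theta_j$ may have either sign or vanish. A nonconstant $q$ has no atoms, as one sees by conditioning on all coordinates but one.

The bounds of Secs.~\ref{sec:viol} and \ref{sec:tail} use only \eqref{ift} and \eqref{form}. Anisotropic traps, coupled particles, inertia and linear nonconservative forces leave the trajectory Gaussian, so they are all covered by the case $d=1$.

Gaussian integration, together with the identity $\theta s-\ln(1+\theta s)=\int_0^\theta y s^2(1+ys)^{-1}dy$, gives
\begin{align}
K(s)\equiv\ln\av{e^{-sq}}&=-ms+\int\frac{s^2}{1+\theta s}\,\nu(d\theta),
\label{K}\\
\nu(d\theta)&=\sum_j\Big[\frac d2\,|\theta|\,\mathbf 1_{I_j}(\theta)\,d\theta+\frac{|b_j|^2}{2}\,\delta_{\theta_j}(d\theta)\Big].
\label{nu}
\end{align}
Here $I_j$ is the interval between $0$ and $\theta_j$. For real $s=\alpha$, Eq.~\eqref{K} holds on the interval $D$ where all $1+\alpha\theta_j>0$, and $K=+\infty$ outside $D$.

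\section{Derivation of the comparison inequality}
\label{sec:comp}

Let $q$ have the form \eqref{form}, with $0<\Prob(q<0)<1$. We first assume that the sum is finite, and remove this assumption at the end. Then $K$ is analytic in the upper half plane, and the support of $\nu$ is an interval $[\theta_{\min},\theta_{\max}]$ containing $0$. Equation~\eqref{nu} implies
\begin{align}
&\nu(d\theta)\ge\frac d2\,\theta\,d\theta\quad\text{on }(0,\theta_{\max}),
\label{floor}\\
&\int\frac{\nu(d\theta)}{(y-\theta)^2}=\infty\quad\text{for every }y\in[\theta_{\min},\theta_{\max}].
\label{div}
\end{align}

\subsection{The probability as an average angle}

On $D$ the function $K$ is strictly convex. It tends to $+\infty$ at both ends of $D$: at a finite end through a logarithm, and at an infinite end because $q$ takes both signs. Let its minimum be $K(\alpha_0)=-V_0\le0$. Since $K'(0)=-m$, the point $\alpha_0$ has the sign of $m$.

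We look for solutions of $K(s)=-V$ with $V>V_0$ and $\im s>0$. In terms of $\omega=-1/s$, which also lies in the upper half plane, this equation is
\begin{align}
V\omega+m+\int\frac{\nu(d\theta)}{\omega-\theta}=0 .
\label{omega}
\end{align}
(The same equation appears in Biane's analysis of free convolution \cite{bia97}.) Define the measure $\mu(d\theta)=\nu(d\theta)/|\omega-\theta|^2$. The imaginary and real parts of \eqref{omega} give
\begin{align}
\int\mu(d\theta)=V,\qquad m=\int(\theta-2\re\omega)\,\mu(d\theta).
\label{mu}
\end{align}

Because $K''(\alpha_0)>0$, a branch of solutions $s(V)$ leaves $\alpha_0$ vertically at $V=V_0$. It continues to all $V>V_0$, for the following three reasons.

(i) The $\omega$-derivative of the left side of \eqref{omega} is $\int[\,|\omega-\theta|^{-2}-(\omega-\theta)^{-2}]\,\nu(d\theta)$. Its real part is positive, so the implicit function theorem applies at every solution.

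(ii) By \eqref{omega}, \eqref{mu} and the Cauchy--Schwarz inequality, $|\omega|\le\big[\,|m|+\sqrt{V\nu(\mathbb R)}\,\big]/V$. Thus $\omega$ cannot escape to infinity, and $|s(V)|\to\infty$ as $V\to\infty$.

(iii) Suppose $\omega$ accumulates at a real point $y$ as $V\to V_1<\infty$. Fatou's lemma and \eqref{mu} give $\int\nu(d\theta)/(y-\theta)^2\le V_1$, so $y$ lies outside the support of $\nu$ by \eqref{div}. Then $-1/y\in D$ and $K(-1/y)=-V_1<-V_0$, which is impossible.

Put $\varphi(V)=\arg s(V)\in(0,\pi)$ for $V>V_0$. Its limit $\varphi_0$ as $V\downarrow V_0$ is $0$, $\pi/2$ or $\pi$ according as $m>0$, $m=0$ or $m<0$. Setting $\varphi=\varphi_0$ for $0<V\le V_0$ makes $\varphi$ continuous on $(0,\infty)$.

For any positive $\alpha\in D$, Laplace inversion gives
\begin{align}
\pi\,\Prob(q<0)=\im\int_{\alpha}^{\alpha+i\infty}e^{K(s)}\,\frac{ds}{s}.
\end{align}
We deform the path so that it runs along the real axis from $\alpha$ to $\alpha_0$, indented above $s=0$ if necessary, and then along $s(V)$. The arc of radius $|s(V)|$ that joins the two paths contributes nothing as $V\to\infty$:
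\begin{itemize}
\item If $\nu$ has no atom at $0$, then $\re K=c_1\re s-c_2\ln|s|+O(1)$ with constants $c_1$ and $c_2>0$. On the arc, $\re K$ is therefore at most its larger endpoint value plus $O(1)$, and both endpoint values tend to $-\infty$.
\item If $\nu$ has an atom of mass $\nu_0$ at $0$, then $K=\nu_0s^2+O(|s|)$. This forces $\varphi(V)\to\pi/2$, and so $\re K\le-\nu_0|s|^2/2$ on the arc.
\end{itemize}
The real segments have no imaginary part, the indentation contributes $\varphi_0$, and the curve contributes $\int_{V_0}^\infty e^{-V}d\varphi$. An integration by parts now gives
\begin{align}
\Prob(q<0)=\frac1\pi\int_0^\infty\varphi(V)\,e^{-V}\,dV .
\label{angle}
\end{align}

\subsection{Comparison with a chi-square variable}

Choose $\rho>0$ such that $C_d(\rho)=\Prob(q<0)$. For $a>0$ consider
\begin{align}
q_a=\frac a2\,(\chi^2_d-d\rho),\qquad
K_a(\alpha)=\frac d2\,[a\rho\alpha-\ln(1+a\alpha)],\qquad
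m_a=\frac d2\,a(1-\rho).
\end{align}
Each $q_a$ is negative with the same probability as $q$. Its measure is $\nu_a=\frac d2\theta\,d\theta$ on $(0,a)$. Its curve is $s_a(V)=s_1(V)/a$, so its angle $\varphi_*(V)$ does not depend on $a$.

By \eqref{angle}, $\int_0^\infty(\varphi-\varphi_*)e^{-V}dV=0$. Let $\bar V$ be the smaller of the values of $V_0$ for $q$ and for $q_a$. The difference $\varphi-\varphi_*$ is continuous, and it is constant on $(0,\bar V]$. It must therefore vanish at some $V>\bar V$. At this $V$ at least one of the two angles lies in $(0,\pi)$, so both do. We can then choose $a$ so that $s_a(V)=s(V)$.

With this choice $q$ and $q_a$ share the same $\omega$. By \eqref{mu}, the measures $\mu$ and $\mu_a=\nu_a/|\omega-\theta|^2$ have the same mass $V$. Inequality \eqref{floor} then implies $\theta_{\max}\le a$, and
\begin{align}
\mu\big((-\infty,y]\big)\ge\mu_a\big((-\infty,y]\big)\quad\text{for all }y .
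\label{order}
\end{align}
Indeed, the right side vanishes for $y\le0$, the inequality follows from \eqref{floor} for $0<y<\theta_{\max}$, and the left side equals $V$ for $y\ge\theta_{\max}$. Thus increasing functions have a larger integral under $\mu_a$ than under $\mu$, and decreasing functions a smaller one.

Next we insert \eqref{mu} into \eqref{K} and use the identity
\begin{align}
(1+\alpha\theta)(1-\alpha\theta+2\alpha\re\omega)+\alpha^2|\omega-\theta|^2=|1+\alpha\omega|^2 .
\end{align}
The result is
\begin{align}
K(\alpha)+V=|1+\alpha\omega|^2\int\frac{\mu(d\theta)}{1+\alpha\theta},\qquad\alpha\in D,
\end{align}
and the same formula holds for $K_a$ with $\mu_a$. The integrand decreases with $\theta$ for $\alpha>0$ and increases for $\alpha<0$. The integrand for $m$ in \eqref{mu} is increasing. From \eqref{order} we conclude that \emph{there is an $a>0$ for which}
\begin{align}
K_a(\alpha)\le K(\alpha)\ \ (\alpha\ge0),\qquad
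K_a(\alpha)\ge K(\alpha)\ \ (\alpha\le0),\qquad
m_a\ge m .
\label{comp}
\end{align}
Infinite values cause no difficulty. The first inequality is trivial for $\alpha\notin D$, and the second for $\alpha\le-1/a$. For $-1/a<\alpha\le 0$ we have $\alpha\in D$, because $\theta_{\max}\le a$.

For an infinite sum \eqref{form}, apply \eqref{comp} to the partial sums, with parameters $\rho_n$ and $a_n$. Since $q$ has no atoms, $\rho_n\to\rho$. The functions $K$ of the partial sums increase to that of $q$. The first inequality, at one small $\alpha>0$, keeps $a_n$ bounded. Along a subsequence $a_n\to a$, and \eqref{comp} passes to the limit. If $a$ were zero, we would have $\av{e^{|\alpha|q}}\le1$ for all $\alpha$, contradicting $\Prob(q>0)>0$. Hence \eqref{comp} holds for infinite sums too.

\section{Violation fraction for a particle in a harmonic trap}
\label{sec:viol}

\subsection{Violation fraction for an arbitrary protocol}

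Let $S$ satisfy \eqref{ift} and \eqref{form}, with $\Sigma>0$. Then $0<f<1$. The variables to which $S$ will be compared are
\begin{align}
Y_\theta=\frac\theta2\,\chi^2_d-\frac d2\ln(1+\theta),\qquad\theta>-1,
\end{align}
whose mean is the function $\Sigma(\theta)$ of Eq.~\eqref{defs}. This function decreases on $(-1,0)$ and increases on $(0,\infty)$. The function $\rho(\theta)$ decreases from $\infty$ to $0$, with $\rho(0)=1$.

For the upper bound we allow a general threshold $\zeta\ge0$, and we may assume $\Prob(S<-\zeta)>0$. Apply \eqref{comp} to $q=S+\zeta$, for which $K(1)=-\zeta$ and $m=\Sigma+\zeta$. This gives
\begin{align}
\frac d2\,[a\rho-\ln(1+a)]\le-\zeta,\qquad \frac d2\,a(1-\rho)\ge\Sigma+\zeta .
\end{align}
In particular $\rho<1$. The left side of the first inequality diverges as $a\to\infty$, so it equals $-\zeta$ when $a$ is replaced by some $\theta\ge a$. For that value, $q_\theta=Y_\theta+\zeta$. Taking means, we get
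\begin{align}
\Sigma(\theta)+\zeta=\frac d2\,\theta(1-\rho)\ge\Sigma+\zeta,
\end{align}
so that $\theta\ge\theta_+$. Since $\Prob(S<-\zeta)=\Prob(Y_\theta<-\zeta)$, it follows that
\begin{align}
\Prob(S<-\zeta)\le\max_{\theta\ge\theta_+}C_d\!\left(\frac{\ln(1+\theta)-2\zeta/d}{\theta}\right).
\label{joint}
\end{align}
For $\zeta=0$ the maximum is at $\theta_+$, which proves $f\le f_+(\Sigma)$.

For the lower bound, apply \eqref{comp} to $q=-S$. Now $C_d(\rho)=1-f$, $K(-1)=0$ and $m=-\Sigma$. If $\rho\le1$, then $f\ge1-C_d(1)>f_-$. Otherwise, let $\theta\in(-1,0)$ solve $\rho(\theta)=\rho$. The inequality $K_a(-1)\ge0$ says that either $a\ge1$ or $\rho(-a)\ge\rho$, and in both cases $a\ge|\theta|$. Using $m_a\ge-\Sigma$, we find
\begin{align}
\Sigma(\theta)=\frac d2\,|\theta|(\rho-1)\le\frac d2\,a(\rho-1)\le\Sigma .
\end{align}
Therefore $\theta\ge\theta_-$ and $\rho\le\rho(\theta_-)$, which is $f\ge f_-(\Sigma)$. This completes the proof of \eqref{main}.

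The function $f_+$ decreases strictly from $C_d(1)$ to zero. Every linear system therefore has
\begin{align}
f<C_1(1)=\operatorname{erf}(1/\sqrt2)=0.6827\ldots
\label{ceiling}
\end{align}
For an isotropic planar trap the limit is $C_2(1)=1-1/e$. For $d=1$, the value $f_+=1/2$ occurs at $1+\theta_+\approx4.1$, that is, at $\Sigma_0\approx0.85$. Violations can be the majority only if $\Sigma<\Sigma_0$.

Since $f_+$ is decreasing, any lower bound on $\Sigma$ limits $f$. For example, the dynamics \eqref{lang} obeys \cite{aur12}
\begin{align}
\av{\Delta s_{tot}}\ge\Sigma_{\min}=\frac{|\av{x_\tau}-\av{x_0}|^2+d\,(\sqrt{w_\tau}-\sqrt{w_0})^2}{\tau},
\end{align}
where $w_t$ is the variance of one coordinate. Thus $f\le f_+(\Sigma_{\min})$ for every harmonic protocol that joins the two states in time $\tau$.

Linearity is essential. Given $0<f<f'<1$, let $S$ equal $\ln(f/f')$ with probability $f$, and $\ln[(1-f)/(1-f')]$ otherwise. This variable obeys \eqref{ift}, and its mean takes every positive value as $f'$ varies. The fluctuation theorem alone thus allows every pair $(\Sigma,f)$ with $\Sigma>0$ and $0<f<1$.

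\subsection{Special case: a sudden quench}

Let the particle start in equilibrium with stiffness $1$ and centre $0$. Switch suddenly to stiffness $1+\theta$ and centre $c$, and hold the trap fixed. For any duration,
\begin{align}
W-\Delta F=\frac{1+\theta}{2}\,|x_0-c|^2-\frac{|x_0|^2}{2}-\frac d2\ln(1+\theta),\qquad
\av{W}-\Delta F=\Sigma(\theta)+\frac{1+\theta}{2}\,|c|^2 .
\label{quench}
\end{align}
For $c=0$ this is $Y_\theta$, so the choices $\theta=\theta_\pm$ give equality in \eqref{main}. Now let $\theta$ run from $\theta_-$ to $\theta_+$, adjusting $|c|$ to keep the mean equal to $\Sigma$. The violation fraction varies continuously, and so it takes every value in $[f_-,f_+]$.

The total entropy change of the same process is $W-\Delta F-i(x_\tau,\tau)$. The last term tends to zero in mean square as $\tau\to\infty$. The mean entropy change is
\begin{align}
\Sigma_\tau(\theta)+\frac{1+\theta}{2}\,\big[1-e^{-2(1+\theta)\tau}\big]\,|c|^2,
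\end{align}
where $\Sigma_\tau(\theta)$ is its value at $c=0$, which increases to $\Sigma(\theta)$. For each $\theta\in[\theta_-,\theta_+]$ we can again choose $|c|$, continuously in $\theta$, so that the mean is exactly $\Sigma$. At $\theta=\theta_\pm$ we have $|c|\to0$ and $f\to f_\pm$ as $\tau\to\infty$. Hence $\Delta s_{tot}$ attains any given interior point of the region once $\tau$ is large enough.

\section{Optimal protocol for a finite observation time}
\label{sec:opt}

We now fix $\tau$ and take the stiffness problem of Ref.~\cite{ljk}: $d=1$, $c=0$, a centred Gaussian initial state, and no constraint on the final state. We choose units in which the initial variance is $1$, so that time is measured in units of $\gamma\av{x_0^2}/k_BT$, with $\gamma$ the friction coefficient. Jumps of $\lambda$ produce no entropy, so the prescribed values of $\lambda$ at the two ends play no role. The quantity to be found is
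\begin{align}
f^*(\tau)=\sup_{\lambda(\cdot)}\Prob(\Delta s_{tot}<0).
\end{align}

\subsection{Reduction to weak driving}

The variance $w=\av{x^2}$ obeys $\dot w=-2\lambda w+2$. We describe a protocol by
\begin{align}
u(t)=\lambda(t)-\frac1{w(t)}=-\frac{\dot w}{2w}.
\end{align}
Any bounded piecewise continuous $u$ is allowed, and $u=0$ is the optimal protocol of Ref.~\cite{ljk}. Adding the heat $-\int\lambda x\circ dx$ to the change of $x^2/2w+\frac12\ln w$ gives
\begin{align}
\Delta s_{tot}=-\int_0^\tau u\,x\circ dx+\int_0^\tau u\Big(\frac{x^2}{w}-1\Big)dt .
\end{align}

This expression simplifies in reversed time, as is familiar from the martingale approach to entropy production \cite{che11,pig17}. By the time-reversal theorem for diffusions \cite{hau86}, $\tilde x_r=x_{\tau-r}$ satisfies $d\tilde x=(u-1/w)\,\tilde x\,dr+\sqrt2\,d\tilde\eta$, where $\tilde\eta$ is a Wiener process independent of $\tilde x_0$. The Stratonovich integral changes sign under the reversal. Converting it to It\^o form, we obtain
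\begin{align}
\Delta s_{tot}=\sqrt2\int_0^\tau u\,\tilde x\,d\tilde\eta+\int_0^\tau u^2\tilde x^2\,dr .
\label{back}
\end{align}
In particular,
\begin{align}
\Sigma=\int_0^\tau u^2w\,dt=\int_0^\tau\Big(\frac{d\sqrt w}{dt}\Big)^2dt .
\label{mean}
\end{align}

Introduce the clock $R=\exp\big(2\int_t^\tau dt'/w\big)$. It runs from $1$ at $t=\tau$ to a value $1+\delta$ at $t=0$. The process $B_R=\tilde x\sqrt{R/w}$ satisfies $dB=\sqrt{2R/w}\,d\tilde\eta$. It is therefore a standard Brownian motion in $R$, with $B_1$ standard normal. With $h=uw/R$, Eq.~\eqref{back} becomes
\begin{align}
\Delta s_{tot}=\int_1^{1+\delta}hB\,dB+\frac12\int_1^{1+\delta}h^2B^2\,dR .
\end{align}
The second term is nonnegative, so every protocol with $u\not\equiv0$ obeys
\begin{align}
f\le G_\delta(h)\equiv\Prob\Big(\int_1^{1+\delta}hB\,dB<0\Big).
\label{weak}
\end{align}

Weak driving saturates this bound. Take $u=\epsilon\,\ell(t)$ and let $\epsilon\downarrow0$. Then $w\to1$, $\Sigma=O(\epsilon^2)$, and the second term is negligible, so that
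\begin{align}
f\to G_{\delta}(\ell/R),\qquad R=e^{2(\tau-t)},\qquad\delta=e^{2\tau}-1 .
\label{limit}
\end{align}
The function $G_\delta$ is continuous at every nonzero square-integrable $h$. Hence $f^*(\tau)\ge G_\delta(h)$ for all such $h$, with $\delta$ as in \eqref{limit}.

To evaluate $G_\delta$, write $B_{1+y}=Z+X_y$ for $0\le y\le\delta$. Here $Z$ is standard normal and $X$ is an independent Brownian motion starting at zero. Regard $h$ as a function of $y$, normalized by $\int_0^\delta h^2dy=1$, and set
\begin{align}
A=\int_0^\delta h\,dX,\qquad J=\int_0^\delta hX\,dX .
\end{align}
The variable $A$ is standard normal, and the integral in \eqref{weak} equals $ZA+J$. Averaging over $Z$ gives
\begin{align}
G_\delta(h)=\av{\Phi(-J/|A|)},
\label{G}
\end{align}
where $\Phi$ is the standard normal distribution function.

\subsection{A single jump of the stiffness}

Hold the stiffness at $\lambda=1+\epsilon$. Then $uw=\epsilon e^{-2\lambda t}$, so $h$ is a positive constant in the limit $\epsilon\downarrow0$, and $J=\frac12\sqrt\delta\,(A^2-1)$. Put $|A|=e^{-v}$, so that $-J/|A|=\sqrt\delta\sinh v$. The density of $v$ is $n(v)=\sqrt{2/\pi}\,\exp(-v-e^{-2v}/2)$, and $\Prob(v>0)=C_1(1)$. Pairing $v$ with $-v$ in \eqref{G}, we find the limiting violation fraction
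\begin{align}
f_{jump}(\tau)=C_1(1)-\int_0^\infty\Phi\big(-\sqrt{e^{2\tau}-1}\,\sinh v\big)\,[n(v)-n(-v)]\,dv .
\end{align}
The ratio $n(v)/n(-v)=\exp(\sinh2v-2v)$ exceeds one for $v>0$. Thus $f_{jump}$ increases strictly from $1/2$ at $\tau=0$. Also $n(v)-n(-v)=O(v^3)$, so the integral is $O(e^{-4\tau})$ at large $\tau$. Together with \eqref{ceiling}, this gives
\begin{align}
\frac12<f^*(\tau)\le C_1(1)\quad\text{for all }\tau>0,\qquad
f^*(\tau)=C_1(1)-O(e^{-4\tau})\quad(\tau\to\infty).
\end{align}

This accounts for the puzzle of Ref.~\cite{ljk}. The frozen protocol has $\Delta s_{tot}=0$ on every trajectory, and $f$ is discontinuous there. At any duration, an arbitrarily small increase of the stiffness gives $f>1/2$ at a mean cost of order $\epsilon^2$.

\subsection{Short observation times}

The variable $J$ is a centred quadratic form in $X$. Expanding it in an orthonormal basis whose first element is $h$ gives
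\begin{align}
J=\kappa\,(A^2-1)+AL+J' ,
\end{align}
where $L$ is linear, $J'$ is quadratic, and both are centred and independent of $A$. The It\^o isometry gives $2\kappa^2+\av{L^2}+\av{J'^2}=\av{J^2}=\int_0^\delta h^2y\,dy\le\delta$. Consequently
\begin{align}
\av{J\,|\,A}=\kappa\,(A^2-1),\qquad\av{J^2\,|\,A}\le\delta\,(1+A^2)^2 .
\label{cond}
\end{align}
To find $\kappa$, we use $A^2-1=2\int_0^\delta h(y)\big[\int_0^yh\,dX\big]dX_y$ and the isometry again:
\begin{align}
\kappa=\tfrac12\av{J(A^2-1)}=\int_0^\delta h(y)^2\int_0^yh(y')\,dy'\,dy=\int_0^\delta hM\,dy,\qquad M(y)=\int_y^\delta h^2\,dy' .
\end{align}

The event $|A|\le\sqrt\delta$ contributes $O(\sqrt\delta)$ to $G_\delta-\frac12$. On its complement we use $\Phi(\xi)=\frac12+\xi/\sqrt{2\pi}+O(\xi^2)$, which holds uniformly in real $\xi$. By \eqref{cond}, the remainder contributes at most a constant times $\delta\,\big\langle(1+A^2)^2A^{-2};\,|A|>\sqrt\delta\big\rangle=O(\sqrt\delta)$. The linear term contributes
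\begin{align}
\frac{\kappa}{\sqrt{2\pi}}\av{\frac{1-A^2}{|A|};\ |A|>\sqrt\delta}=\frac{\kappa}{2\pi}\Big[\ln\frac1\delta+O(1)\Big].
\end{align}
Since $|\kappa|\le\sqrt\delta$, we obtain, uniformly in $h$ as $\delta\to0$,
\begin{align}
G_\delta(h)=\frac12+\frac{\kappa}{2\pi}\ln\frac1\delta+O(\sqrt\delta).
\label{asym}
\end{align}
We must therefore maximize $\kappa$. The Cauchy--Schwarz inequality and $M'=-h^2$ give
\begin{align}
\kappa^2\le\delta\int_0^\delta h^2M^2\,dy=\frac\delta3 .
\end{align}
The maximum $\kappa=\sqrt{\delta/3}$ requires $hM$ to be a positive constant, which means
\begin{align}
h(y)=(3\delta)^{-1/2}\,(1-y/\delta)^{-1/3}.
\label{hopt}
\end{align}

It remains to rule out strong driving, which could enlarge $\delta$ by compressing the distribution. A protocol with $\Sigma\ge\Sigma_0$ has $f\le1/2$ by \eqref{main}, so it cannot be optimal. For $\Sigma<\Sigma_0$, Eq.~\eqref{mean} gives $|\sqrt{w(t)}-1|\le\sqrt{\Sigma_0\tau}$, and hence $\delta=2\tau\,[1+O(\sqrt\tau)]$. The upper bound \eqref{weak} and the lower bound \eqref{limit} then agree to the order of \eqref{asym}, and we arrive at
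\begin{align}
\boxed{\;f^*(\tau)=\frac12+\frac1\pi\sqrt{\frac\tau6}\;\ln\frac1\tau+O(\sqrt\tau),\qquad\tau\to0.\;}
\label{short}
\end{align}

In the weak limit $\delta-y=2t\,[1+O(\tau)]$ and $R=1+O(\tau)$. A relative change of order $\tau$ in $h$ alters $\kappa$ only by $O(\tau^{3/2})$. By \eqref{hopt}, the value \eqref{short} is thus approached by
\begin{align}
\lambda(t)=\frac1{w(t)}+\epsilon\,t^{-1/3},
\end{align}
with the singularity cut off at a time $t_c$, on taking first $\epsilon\downarrow0$ and then $t_c\downarrow0$. A single weak jump has $\kappa=\sqrt\delta/2$, and so it achieves only a fraction $\sqrt3/2$ of the leading excess over $1/2$.

\section{Sharp bound on large violations}
\label{sec:tail}

We finally return to \eqref{joint} with $\zeta>0$. The derivative of the argument of $C_d$ has the sign of $\theta/(1+\theta)-\ln(1+\theta)+2\zeta/d$, which decreases with $\theta>0$. The argument therefore has a single maximum, at a point $\theta_\zeta$, where it equals $\rho_\zeta=1/(1+\theta_\zeta)$. This gives
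\begin{align}
\Prob(S<-\zeta)\le C_d(\rho_\zeta),\qquad\rho_\zeta-1-\ln\rho_\zeta=\frac{2\zeta}{d},\qquad0<\rho_\zeta<1 .
\label{tail}
\end{align}
Equality holds for the quench \eqref{quench} with $c=0$ and $\theta=\theta_\zeta$. If $\Sigma\ge\Sigma(\theta_\zeta)$, the maximum in \eqref{joint} is at $\theta_+$ instead, and that smaller bound is attained at the prescribed mean.

For $d=1$, Eq.~\eqref{tail} can be written as
\begin{align}
\Prob(S<-\zeta)\le e^{-\zeta}\,\sqrt{\frac2{\pi e}}\int_0^1e^{\rho_\zeta(1-v^2)/2}\,dv .
\end{align}
The factor multiplying $e^{-\zeta}$ decreases from $0.683$ as $\zeta\to0$ to $\sqrt{2/\pi e}=0.484$ as $\zeta\to\infty$. Linear systems thus stay below \eqref{jar} by this factor at every threshold, and the factor cannot be improved.

\section{Conclusions}

We have found the exact range of the violation fraction at given mean entropy production for linear Langevin systems with Gaussian initial states, together with the sharp bound on violations of any size. Sudden changes of stiffness are extremal among all protocols. A violation fraction above $f_+(\Sigma)$, and in particular one above $68.27\%$, shows that the dynamics is nonlinear or the initial state non-Gaussian.

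This answers the question left open in Ref.~\cite{ljk}. A protocol with larger mean dissipation can have more violations than one with smaller dissipation, because both may lie anywhere inside the region \eqref{main}. Along the upper edge, however, the two aims agree: less dissipation always allows more violations. At a fixed short duration, weak driving is again optimal to leading order, and the best protocol has a $t^{-1/3}$ onset.

Two finite-time questions remain open. We have determined $f^*(\tau)$ only at short and at long times, and bounded it in between. We have also not found the optimum when both end states are prescribed, where $f_+(\Sigma_{\min})$ is only an upper bound.

\end{document}
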